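# A radiatively cooled cell near the deep-space limit for quantum optomechanical experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coldest complete passive design reported for the MAQRO mission proposal gives the test particle an environment at 9.7 K. We describe an instrument in which a small cell around the particle has its own radiator, and we derive upper bounds on its steady-state temperatures. With the spacecraft temperature, the dissipation and the 3 K sky of the earlier design, the test volume stays below 4.8 K and the optical bench at or below 16.6 K. For a 7 K sky, which allows for interplanetary dust and starlight, the test volume is within 0.3 K of the lowest temperature that any passive system with grey surfaces can reach. We also bound the effect of degraded components and the decoherence caused by thermal radiation. The bounds hold for a lumped-parameter model and can be checked by hand.

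## I. Introduction

A massive particle remains in a spatial superposition only while its surroundings acquire little information about its position. Once the particle is in free fall in a good vacuum, thermal photons are a principal carrier of that information. Decoherence by their absorption and scattering grows as the sixth and ninth power of the environment temperature [1].

Space provides long free-fall times and a cold sky into which heat can be radiated. Radiative cooling needs no consumables and causes no vibration. Coolers with several radiating stages have long been studied for infrared instruments [2,3].

The mission proposal MAQRO applies this technique to interferometry with dielectric nanospheres [4]. Its thermal figure of merit is the temperature of the *test volume*, a small black body at the position of the particle. Hechenblaikner et al. [5] obtained about 16 K, or 8 K for a bench stripped of its optics and harness. Pilan-Zanoni et al. [6] lowered the value for the complete instrument to 11.2 K by using reflective imaging optics. With shields extended to a diameter of 2.4 m, they reached 9.7 K for the test volume and 18.9 K for the bench.

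We know of no lower value for such an instrument. ESA's subsequent QPPF study chose a covered bench, actively cooled to 20 K [7,8], and the proposed MAQRO pathfinder is not cryogenic [9].

In the designs of Refs. [5,6], the particle faces an assembly that dissipates 1.2 mW. Here, we enclose it in a cell that carries almost no dissipation and is cooled separately. Cold enclosures with small apertures are familiar from optical lattice clocks [10]. Nested shields with separate radiators have been proposed for a lunar reference cavity at 17 K [11]. Our contribution is a passive design that brings such an enclosure close to the temperature of the sky, together with a proof of its performance. The instrument is shaped so that the proof needs no view factors or ray tracing.

## II. Modeling approach

As in Ref. [6], we describe the instrument by isothermal nodes that exchange heat by conduction and radiation. Surfaces are grey, meaning that their thermal properties do not depend on wavelength, and radiation obeys geometrical optics. The following inputs are taken from Refs. [5,6]:

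- The spacecraft is a disc of diameter 1.4 m at $T_0=293.15$ K.
- The sky is a black sink at $T_s=3$ K, and no radiation from the Sun or the Earth reaches the instrument.
- The preprocessing chip dissipates 10 mW, the detector chip 1 mW and the cavity mirrors 0.2 mW, all continuously.
- Gold has emissivity 0.02.

For black surfaces we use $\varepsilon=0.8$, the value given in Ref. [6] for the uncoated bench. We take no credit for multilayer insulation. The remaining parameters are our design choices.

### A. The cold cell and the geometric model

The instrument occupies the truncated cone

$$0\le z\le1.2\ \mathrm m,\qquad r\le0.7\ \mathrm m-z/6,$$

whose base is the spacecraft. Seven opaque metal *floors* cut across the cone at heights $z_i$, where its radius is $r_i$ (Table I). The space between floors $i-1$ and $i$ is *compartment* $i$, with the spacecraft counted as floor 0.

For $i\le6$, a skirt rises from the rim of floor $i$ along the surface of the cone and ends 1 cm below the next floor. A floor and its skirt form a *stage*. The outside of the skirt is black and serves as the radiator, with area at least

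$$\pi(r_i+r_{i+1})(z_{i+1}-z_i-0.01\ \mathrm m).$$

The radiator of stage 7 is the black upper face of floor 7. Table I lists these areas, rounded down, as $A_i$. The underside of every floor is gold coated.

Since the cone is convex, a ray that leaves it never returns. **Each radiator therefore sees only the sky, and no radiation passes from one compartment to another around a floor.**

The preprocessing chip sits on floor 3 and the optical bench on floor 5. This keeps the two chips within the 0.5 m distance used in Ref. [5]. Stage 6 guards the last stage against the bench.

The *cell* is a hollow sphere above the bench, with inner radius 18 mm and outer radius 22 mm. It is gold coated outside and has a diffusely reflecting lining of emissivity $\varepsilon$. A gold-coated copper strap of diameter 3 mm joins it to floor 7. The strap runs for 0.3 m in compartment 6 and 0.2 m in compartment 7. It passes floor 6 without contact, through a feedthrough of open area $h=1\ \mathrm{cm}^2$. The floors are otherwise light-tight.

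The test volume is treated as a point at the centre of the cell. Conical ports with their apex at this point give optical access:

- Four open ports, of radius 0.5 mm at the lining, pass the cavity mode and the UV beam. The particle enters along the cavity mode.
- Four ports of the same size pass the transverse IR beams, and one port of numerical aperture 0.4 serves for imaging. These five carry cold glass windows.

Silicate glass transmits at 1064 nm and absorbs strongly at terahertz frequencies [12]. We model the windows as parts of the inner sphere with diffuse reflectance at most $1-\varepsilon$ and thermal transmittance at most 0.01.

A port of half-angle $\vartheta$ occupies the fraction $(1-\cos\vartheta)/2$ of the sphere. This is at most $1.93\times10^{-4}$ for a small port and $0.0418$ for the imaging port. The fraction weighted by transmittance is thus

$$f\le4(1.93\times10^{-4})+0.01\,[0.0418+4(1.93\times10^{-4})]<1.2\times10^{-3}.\tag{1}$$

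The unweighted fraction is below 0.0434. In the heat loads we allow 0.0475, which leaves room for larger ports.

The cell fits into the cavity of Ref. [6], which has length 97 mm and mirror radii of curvature 75 mm and 30 mm. The 64 µm waist lies 24 mm from the nearer mirror, and the Rayleigh length is 12 mm. With the cell centred on the waist, the beam radius at the lining is 115 µm. Less than $10^{-15}$ of the Gaussian mode power falls outside a port.

**Table I.** Geometry and thermal parameters. The coefficients $a_i$ and $b_i$ are derived in Sec. II C.

| $i$ | $z_i$ [m] | $r_i$ [m] | $A_i$ [m²] | $a_i$ [m²] | $b_i$ [W/K$^{3/2}$] | $G_i$ [W/K] | $P_i$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.12 | 0.68 | 0.46 | 0.032 | $2.5\times10^{-5}$ | 1 | 0 |
| 2 | 0.24 | 0.66 | 0.44 | 0.030 | $2.5\times10^{-5}$ | 0.2 | 0 |
| 3 | 0.36 | 0.64 | 0.66 | 0.028 | $2.5\times10^{-5}$ | 0.2 | 10 mW |
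| 4 | 0.54 | 0.61 | 0.63 | 0.026 | $2.5\times10^{-5}$ | 0.2 | 0 |
| 5 | 0.72 | 0.58 | 1.01 | 0.024 | $2.5\times10^{-5}$ | 0.2 | 1.2 mW |
| 6 | 1.02 | 0.53 | 0.55 | 0.018 | $3.1\times10^{-7}$ | 0.002 | 0 |
| 7 | 1.20 | 0.50 | 0.78 | 0.016 | $1.6\times10^{-7}$ | 0.002 | 1 µW |

### B. The thermal model and the energy equation

Each stage has two nodes. The *outer node* is its radiating face. The *inner node* comprises all its other surfaces and the equipment it cools, and receives the dissipation $P_i$. Thus the bench belongs to inner node 5, and the cell and strap belong to inner node 7. The load $P_7$ is an allowance for stray laser light, additional to the loads of Ref. [6].

A conductance $G_i$ between the two nodes represents joints and spreading resistance. For example, six fittings of 0.05 W/K [5] in series with a plate of 0.6 W/K give 0.2 W/K. The strap gives 0.002 W/K for a copper conductivity of only 142 W/(m K).

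Table II lists the supports and the harness, which we call *members*. We assume that their conductivities satisfy

$$0<k(T)\le\kappa\sqrt T.\tag{2}$$

In SI units, $\kappa$ is 0.06 for glass-fibre reinforced plastic (GFRP) and for fused silica below 20 K, 0.002 for foam and 1 for steel. These envelopes are meant to lie above typical measured values [13,14]. Section III D shows the effect of doubling them. As in Ref. [6], the optical fibres feeding the bench are neglected.

A member of length $L$ and cross section $S$ is divided into any number $N\ge2$ of equal segments. The heat flow between adjacent nodes at $T$ and $T'$ is

$$\frac{NS}{L}\,[\theta(T)-\theta(T')],\qquad \theta(T)=\int_0^Tk(t)\,dt .$$

Let $\alpha$ be the lateral area of the member times its emissivity. It is shared equally among the $N-1$ interior nodes. Gold finishes on members are interrupted so that they conduct no heat.

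**Table II.** Members in each location. Bare surfaces are counted with emissivity 1, and the sums are rounded up.

| Location | Members | $\sum\frac23\kappa S/L$ [W/K$^{3/2}$] | $\sum\alpha$ [m²] |
|---|---|---|---|
| Each of compartments 1–5 | Six gilded, foam-filled GFRP tubes (outer diameter 16 mm, wall 0.5 mm, length 0.3 m); bare steel wire (0.1 mm², length 0.12–0.3 m) | $2.48\times10^{-5}$ | $2.2\times10^{-3}$ |
| Compartment 6 | Six gilded GFRP rods (diameter 0.8 mm, length 0.4 m) | $3.02\times10^{-7}$ | $\alpha_6=1.21\times10^{-4}$ |
| Compartment 7 | Six gilded GFRP rods (diameter 0.5 mm, length 0.3 m) | $1.58\times10^{-7}$ | $\alpha_7=5.7\times10^{-5}$ |
| Bench to cell | Six bare silica fibres (diameter 0.125 mm, length 0.08 m) | $3.7\times10^{-8}$ | $\alpha_c=1.89\times10^{-4}$ |

The spacecraft and the sky are boundary nodes, and all other nodes are free. The net heat flow into a free node $n$ is

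$$H_n(T)=P_n+\sum_m\sigma R_{nm}(T_m^4-T_n^4)+\sum_m[\Phi_{nm}(T_m)-\Phi_{nm}(T_n)].\tag{3}$$

Here $\sigma=5.6704\times10^{-8}\ \mathrm{W\,m^{-2}K^{-4}}$. The last sum runs over conductive links, and each $\Phi_{nm}=\Phi_{mn}$ is continuous and strictly increasing. The radiative couplings $R_{nm}=R_{mn}\ge0$ include all multiple reflections. In a steady state, every $H_n$ vanishes.

We need only two standard properties of the radiative couplings.

*Surface rule.* A surface of area $A$ and emissivity $e$ contributes $eA$ to $\sum_mR_{nm}$, because all its emission is absorbed somewhere. If it has temperature $T\le U$ and exchanges radiation only with nodes no warmer than $U$, its net gain is at most $\sigma eA(U^4-T^4)$.

*Opening rule.* Paths that reach node $n$ through an opening contribute at most the area of that opening to $\sum_mR_{nm}$. Indeed, if all nodes had the same temperature $T$, the one-way flux through the opening would be $\sigma T^4$.

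### C. Temperature bounds

#### 1. Comparison of temperature distributions

We use the following comparison principle, which is known for nonlinear networks [15]. We include its short proof.

*Suppose that $V\ge T$ at the boundary nodes and $H_n(V)\le H_n(T)$ at all free nodes. Then $V\ge T$ everywhere.*

Suppose that the set $X=\{n:T_n>V_n\}$ is not empty, and sum Eq. (3) over $X$. Flows within $X$ cancel. For $n\in X$ and $m\notin X$ we have $T_n>V_n$ and $T_m\le V_m$. Along every link from such an $m$ to such an $n$, the flow is therefore strictly smaller for $T$ than for $V$. At least one such link exists, since the network is connected. Hence $\sum_XH_n(T)<\sum_XH_n(V)$, a contradiction.

It follows that a steady state is unique. Comparison with the uniform distribution $T_s$, for which $H_n=P_n\ge0$, shows that it satisfies

$$T_n\ge T_s\quad\text{for all }n.\tag{4}$$

Now let $V\ge T_s$ have the prescribed boundary values and satisfy $H_n(V)\le0$ at all free nodes. On the box $T_s\le T_n\le V_n$, we have $H_n\ge0$ where $T_n=T_s$ and $H_n\le0$ where $T_n=V_n$. By the Poincaré–Miranda theorem, the steady state exists and lies in this box. It remains to construct such a trial distribution $V$.

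#### 2. Conduction and absorption along a member

Suppose that the ends of a member have trial temperatures $U\ge U'$. Suppose also that all nodes with which it exchanges radiation are no warmer than some $U_*\ge U$. Put

$$g=S/L,\qquad D=\theta(U)-\theta(U'),\qquad q=\sigma\alpha(U_*^4-U'^4).$$

For $m=0,\dots,N$, define the trial temperatures $V_m$ by

$$y_m=\theta(U)-\frac mND+\frac{q\,m(N-m)}{2gN(N-1)},\qquad\theta(V_m)=\min\{y_m,\theta(U_*)\}.\tag{5}$$

All $V_m$ lie between $U'$ and $U_*$. An interior node at $U_*$ has no warmer partner, so its net gain is not positive. Any other interior node gains at most $q/(N-1)$ by radiation. Its gain by conduction is at most

$$gN(y_{m+1}-2y_m+y_{m-1})=-\frac q{N-1}.$$

Thus $H_m(V)\le0$ at every interior node.

By Eq. (2), the heat conducted into the cold end is at most

$$gN(y_{N-1}-y_N)=gD+\frac q2\le\frac{2\kappa S}{3L}\left(U^{3/2}-U'^{3/2}\right)+\frac q2.\tag{6}$$

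The warm end receives at most $gN(y_1-y_0)\le q/2$, and it gains no heat if $U_*=U$. These bounds do not depend on $N$.

#### 3. Bounds for the stages

Choose numbers $T_0=U_0\ge U_1\ge\dots\ge U_7$ with $U_5^4\ge2U_6^4$. Define

$$Q_i=\sigma a_i(U_{i-1}^4-U_i^4)+b_i(U_{i-1}^{3/2}-U_i^{3/2})+P_i+\delta_{i7}Q_c,\tag{7}$$

$$Q_c=\sigma a_c(U_5^4-U_7^4)+b_c(U_5^{3/2}-U_7^{3/2}),\tag{8}$$

where $a_c=7.5\times10^{-4}\ \mathrm m^2$ and $b_c=4\times10^{-8}\ \mathrm{W/K^{3/2}}$.

*If*

$$\left(T_s^4+\frac{Q_i}{\varepsilon\sigma A_i}\right)^{1/4}+\frac{Q_i}{G_i}\le U_i\qquad(i=1,\dots,7),\tag{9}$$

*then both nodes of stage $i$ have steady-state temperatures of at most $U_i$.*

To prove this, assign $U_i$ to inner node $i$ and $U_i-Q_i/G_i$ to outer node $i$. Give the members the profile (5), with $U_*=U_{i-1}$ in compartments $i\le5$. In compartments 6 and 7, which communicate through the feedthrough, take $U_*=U_5$. No surface in a compartment then exceeds its $U_*$, so all member nodes have $H\le0$.

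Outer node $i$ receives exactly $Q_i$ from the inner node. It sees only the sky, and by Eq. (9) it radiates at least $Q_i$ net. It remains to show that the other flows into inner node $i$, including dissipation, sum to at most $Q_i$. By Table II, the coefficients $b_i$ and $b_c$ cover the first term on the right of Eq. (6). We now collect the terms due to radiation.

*Stages 1–5.* Nothing above floor $i$ is warmer than $U_i$, so heat arrives only from below. The underside of the floor contributes $0.02\pi r_i^2$ to the coefficient of $\sigma(U_{i-1}^4-U_i^4)$. The members contribute $\frac12\sum\alpha\le0.0011\ \mathrm m^2$. The totals are at most 0.0302, 0.0285, 0.0269, 0.0245 and 0.0223 m², each smaller than $a_i$.

*Stage 6.* The underside and the rods below contribute $0.02\pi r_6^2+\alpha_6/2$. The surfaces facing compartment 7 can gain heat only through the feedthrough or from the rods in that compartment. By the two rules, these couplings are at most $h$ and $\alpha_7$. The same rods conduct at most

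$$\tfrac12\sigma\alpha_7U_5^4\le\sigma\alpha_7(U_5^4-U_6^4)$$

into their warm ends. The total coefficient is

$$0.02\pi r_6^2+\alpha_6/2+h+2\alpha_7<0.01793\ \mathrm m^2<a_6.$$

*Stage 7.* The underside of floor 7 and the upper part of the strap have a total coupling below $0.0158\ \mathrm m^2<a_7$. This covers their exchange with all nodes no warmer than $U_6$. Every other source is no warmer than $U_5$. Its contribution to the coefficient of $\sigma(U_5^4-U_7^4)$ is bounded as follows:

| Path | Bound [$10^{-4}$ m²] |
|---|---|
| Gold skin of the cell, $0.02\cdot4\pi(22\ \mathrm{mm})^2$ | 1.22 |
| Ports and windows, $0.0475\cdot4\pi(22\ \mathrm{mm})^2$ | 2.89 |
| Lower part of the strap | 0.57 |
| Silica fibres, $\alpha_c/2$ | 0.95 |
| Feedthrough, $h$ | 1.00 |
| Rods in compartment 7, $\alpha_7$ radiated and $\alpha_7/2$ conducted | 0.86 |

The sum is $7.49\times10^{-4}\ \mathrm m^2<a_c$. Hence $H_n(V)\le0$ at every free node, which completes the proof.

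#### 4. Bound for the test volume

The spectrum at the test volume, averaged over directions, is a mixture of Planck spectra at the node temperatures $T_n$. The weight $w_n$ is the probability that a ray traced backwards from the test volume, in a uniformly random direction, ends on node $n$. A black test volume therefore has

$$T_{\rm tv}^4=\sum_nw_nT_n^4,\qquad\sum_nw_n=1.\tag{10}$$

A ray from the centre of the cell meets the inner sphere at a uniformly distributed point. So does a ray reflected diffusely from any point of the sphere. To see this, let $\rho$ be the radius. A chord at angle $\psi$ to the normals at its ends has length $2\rho\cos\psi$, so the exchange kernel is

$$\frac{\cos^2\psi}{\pi(2\rho\cos\psi)^2}=\frac1{4\pi\rho^2}.$$

At each encounter, the ray escapes with probability at most $f$ and is reflected with probability at most $1-\varepsilon$. Its total escape probability is at most $f\sum_{j\ge0}(1-\varepsilon)^j=f/\varepsilon$.

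An escaping ray ends in compartment 6 or 7 or on the sky, and hence on a node no warmer than $U_5$. All other rays end on the cell. For every $p>0$ we obtain

$$M_p\equiv\sum_nw_nT_n^p\le U_7^p+\frac f\varepsilon\,(U_5^p-U_7^p).\tag{11}$$

The case $p=4$ bounds $T_{\rm tv}^4$.

## III. Results and discussion

### A. Heat-flow analysis

Table III gives values of $U_i$ that satisfy Eq. (9). The first five rows are evaluated for $T_s=7$ K and therefore also hold for 3 K. The listed flows are the terms of Eq. (7) at the trial temperatures, and are not predictions of the actual flows.

**Table III.** Verification of Eq. (9). The total $Q_i$ includes $P_i$, and the last column is rounded up.

| $i$ | $T_s$ [K] | $U_i$ [K] | Radiative terms | Conductive terms | $Q_i$ | Left side of (9) [K] |
|---|---|---|---|---|---|---|
| 1 | 7 | 168 | 11.96 W | 0.07 W | 12.03 W | 167.0 |
| 2 | 7 | 96 | 1.211 W | 0.031 W | 1.242 W | 95.1 |
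| 3 | 7 | 48.5 | 126.1 mW | 15.1 mW | 151.1 mW | 48.2 |
| 4 | 7 | 26 | 7.48 mW | 5.13 mW | 12.61 mW | 25.9 |
| 5 | 7 | 16.6 | 0.519 mW | 1.624 mW | 3.342 mW | 16.59 |
| 6 | 3 | 7.8 | 73.7 µW | 14.2 µW | 87.9 µW | 7.794 |
| 7 | 3 | 4.5 | 6.20 µW | 4.28 µW | 11.48 µW | 4.494 |
| 6 | 7 | 8.8 | 71.4 µW | 12.9 µW | 84.3 µW | 8.77 |
| 7 | 7 | 7.21 | 6.10 µW | 3.01 µW | 10.11 µW | 7.205 |

For the 3 K sky, the bench is at most 16.6 K and the cell at most 4.5 K. The heat budget of the cell stage is about 290 times smaller than that of the bench stage, although their radiators have similar areas.

### B. Temperature of the test volume

Equations (1) and (11) give

$$T_{\rm tv}^4\le\left[4.5^4+1.5\times10^{-3}\,(16.6^4-4.5^4)\right]\mathrm K^4<524\ \mathrm K^4,$$

and hence our main result,

$$\boxed{T_{\rm tv}<4.8\ \mathrm K\qquad(T_s=3\ \mathrm K).}\tag{12}$$

**Table IV.** Passive designs for a 3 K sky.

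| Design | Largest shield diameter [m] | Bench [K] | Test volume [K] |
|---|---|---|---|
| Ref. [6], reflective optics | 0.9 | about 24.5 | 11.2 |
| Ref. [6], extended shields | 2.4 | 18.9 | 9.7 |
| This work | 1.36 | at most 16.6 | below 4.8 |

Table IV compares the designs. The radiation energy density in excess of the sky's is proportional to $T_{\rm tv}^4-T_s^4$. It is at least 19 times smaller than for the extended shields.

The seven radiators together cover about 4.6 m², roughly one face of a 2.4 m disc. The instrument is narrower than the extended design but taller. It reaches 1.2 m above the spacecraft, whereas the bench of Ref. [5] stands at 0.325 m.

Cooling the bench itself to 4.8 K would require a much larger structure. Let a bench at $T_b<T_0$ dissipate $P$, and let a closed surface of area $A$ enclose the instrument. Sum Eq. (3) over all free nodes no warmer than $T_b$. The net flow from warmer nodes into this set is non-negative, and its coupling to the sky is at most $A$ by the opening rule. Therefore

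$$P\le\sigma A\,(T_b^4-T_s^4).\tag{13}$$

For $P=1.2$ mW, $T_b=4.8$ K and $T_s=3$ K, this requires $A\ge47\ \mathrm m^2$, even with perfect shields and supports.

### C. Dependence on the sky temperature

A 3 K sink is the appropriate choice for comparison with Refs. [5,6], but it omits interplanetary dust and starlight. The EPIC mission study quotes an effective sky temperature of about 7 K when these are included [16]. Equation (12) is thus a comparison under the earlier boundary conditions, and a higher value should be expected in flight.

For $T_s=7$ K, the last row of Table III and Eq. (11) give $T_{\rm tv}^4<2813\ \mathrm K^4$. Together with Eqs. (4) and (10), this yields

$$7\ \mathrm K\le T_{\rm tv}<7.3\ \mathrm K\qquad(T_s=7\ \mathrm K).\tag{14}$$

The lower bound does not use our geometry. No passive instrument described by Eq. (3) can improve on this design by more than 0.3 K under that sky, whatever its size. The upper bound is also below the 9.7 K previously obtained with the colder sky.

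### D. Sensitivity analysis

High emissivity is difficult to obtain at millimetre wavelengths, and the supports and ports may have to be larger than assumed. We therefore apply four degradations simultaneously, with $T_s=3$ K:

- The conduction coefficients $b_i$ and $b_c$ are doubled.
- The emissivity of radiators 6 and 7 and of the lining is reduced to 0.4.
- The stray-light load is raised to $P_7=10$ µW.
- The weighted port fraction is raised to $f=5\times10^{-3}$. This admits either a window transmittance of 0.09 or an additional open port of radius 2 mm.

The proof in Sec. II C applies with these values, and Table V verifies Eq. (9).

**Table V.** Verification of Eq. (9) for the degraded instrument.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $U_i$ [K] | 168 | 96 | 50 | 29 | 19 | 10.6 | 6.8 |
| $Q_i$ | 12.10 W | 1.272 W | 164.3 mW | 18.04 mW | 5.653 mW | 150.1 µW | 35.54 µW |
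| Left side [K] | 167.3 | 95.8 | 49.3 | 28.3 | 18.8 | 10.57 | 6.78 |

With $f/\varepsilon=0.0125$, Eq. (11) gives $T_{\rm tv}^4<3741\ \mathrm K^4$, so $T_{\rm tv}<7.9$ K. The degraded instrument still improves on 9.7 K.

### E. Decoherence by thermal radiation

A lower $T_{\rm tv}$ does not by itself imply less decoherence, because a weak admixture of warm radiation can dominate the higher spectral moments. We therefore compare those moments directly, for the 3 K sky.

Consider a small sphere with frequency-independent permittivity in the long-wavelength limit. In isotropic blackbody radiation, its localisation coefficients for absorption and scattering are proportional to $T^6$ and $T^9$ [1]. Both expressions are linear in the photon flux. Their averages over the three spatial axes depend only on the direction-averaged spectrum, since the mean squared momentum transfer is the same for every direction of incidence. The averaged coefficients are thus proportional to $M_6$ and $M_9$.

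For our design, Eq. (11) gives

$$M_6<3.97\times10^4\ \mathrm K^6,\qquad M_9<1.45\times10^8\ \mathrm K^9.\tag{15}$$

For any design, Jensen's inequality and Eq. (10) give $M_p\ge T_{\rm tv}^p$ when $p\ge4$. A test volume at 9.7 K therefore has $M_6>8.3\times10^5\ \mathrm K^6$ and $M_9>7.6\times10^8\ \mathrm K^9$. Relative to the best design of Ref. [6], the averaged coefficients are reduced by factors of more than 20 for absorption and 5 for scattering.

The coefficient along a single axis can be up to three times the average. Emission by the particle depends on its internal temperature and is not addressed here.

### F. Scope of the bounds

The bounds are proved for the model of Sec. II. Grey surfaces, two nodes per stage and geometrical optics at the ports are idealisations. The emissivities and the window transmittance are requirements that must be verified at low temperature.

The actual spacecraft must lie within the downward continuation of the cone. The Sun, the Earth and the Moon must stay within 9.4° of the downward axis or be screened by other means. The thin members of the last two stages and of the cell are intended for use in orbit. They require releasable launch supports, such as those used on Gaia [17].

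We have not analysed launch loads, cool-down time or residual gas. The last matters because a cover restricts outgassing to space, as the QPPF study found [7].

## IV. Conclusions

We described a passively cooled instrument for MAQRO in which the particle's surroundings are thermally separated from the dissipating optical bench. Placing all radiators on one convex surface reduces the steady-state analysis to seven explicit inequalities.

Under the boundary conditions and dissipation of the best earlier design, the test-volume temperature falls from 9.7 K to below 4.8 K, and the bench temperature from 18.9 K to at most 16.6 K. The axis-averaged decoherence due to absorption of thermal photons falls by a factor of more than 20. The test volume remains below 7.9 K when conduction, emissivity, port size and stray light are all degraded together.

For a 7 K sky, the test volume lies between 7 K and 7.3 K. A substantial further reduction would then require spectrally selective surfaces, a darker sky or active cooling.
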